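\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}

\title[Second main theorems with truncation level one]{Second main theorems with truncation level one for generic moving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two second main theorems for holomorphic curves in $\P^n(\C)$ in which multiplicities are ignored and each hypersurface is weighted by its degree. They hold for almost every slowly moving perturbation of any family of hypersurfaces, in all dimensions and degrees, and for all curves at once, degenerate or not. The first gives the inequality conjectured by Griffiths, with truncation level one and with $2n+1$ in place of $n+1$. Without a nondegeneracy assumption no constant below $2n$ is possible. The second gives the conjectured constant $n+1$ once at most $n$ of the hypersurfaces are left out.
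\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\P^n(\C)$ be a holomorphic curve with a reduced representation $\tilde f$. By a moving hypersurface we mean a homogeneous polynomial $Q$ in $n+1$ variables whose coefficients are entire functions. We write $T_f(r)$ for the characteristic function of $f$, and $N^{[M]}_{Q(f)}(r)$ for the counting function of the zeros of $Q(z)(\tilde f(z))$, truncated to level $M$ (see Section 2). The sign ``$\|$'' in front of an inequality means that it holds for all $r$ outside a set of finite logarithmic measure.

The model for all results of this kind is due to H. Cartan.

\vskip0.2cm\noindent
\textbf{Theorem A} (cf. \cite{Ca}). {\it If $f$ is linearly nondegenerate and $H_1,\dots,H_q$ are fixed hyperplanes in general position, then
$$\|\ (q-n-1)T_f(r)\le\sum_{j=1}^qN^{[n]}_{H_j(f)}(r)+o(T_f(r)).$$}

E. I. Nochka \cite{No} extended it to degenerate curves. For an arbitrary nonconstant curve, $n+1$ has to be replaced by $2n$. A. Eremenko and M. Sodin \cite{ES} obtained the bound $2n$ for hypersurfaces, without truncation, and M. Ru \cite{Ru04,Ru09} obtained $n+1$ for algebraically nondegenerate curves. S. D. Quang proved a truncated theorem which also covers degenerate curves.

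\vskip0.2cm\noindent
\textbf{Theorem B} (cf. \cite{Qu}). {\it Let $f$ be algebraically nondegenerate in a smooth subvariety $V\subset\P^n(\C)$ of dimension $k$. Let $Q_1,\dots,Q_q$ be fixed hypersurfaces of degrees $d_j$, in $N$-subgeneral position in $V$. For each $\epsilon>0$ there is an explicit $M$ such that
$$\|\ \bigl(q-(N-k+1)(k+1)-\epsilon\bigr)T_f(r)\le\sum_{j=1}^q\frac1{d_j}N^{[M]}_{Q_j(f)}(r)+o(T_f(r)).$$}

Smaller constants are given in \cite{HL,DQ}. For moving targets, G. Dethloff and T. V. Tan proved the following.

\vskip0.2cm\noindent
\textbf{Theorem C} (cf. \cite{DT}). {\it Let $Q_1,\dots,Q_q$ be moving hypersurfaces of degrees $d_j$, in general position at some point of $\C$ and slow with respect to $f$. Suppose that $f$ is algebraically nondegenerate over the field generated by the ratios of their coefficients. For each $\epsilon>0$ there is an $M$ such that
$$\|\ (q-n-1-\epsilon)T_f(r)\le\sum_{j=1}^q\frac1{d_j}N^{[M]}_{Q_j(f)}(r).$$}

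In Theorems B and C the level $M$ is very large, and a hypersurface of high degree counts for no more than a hyperplane. Much more is expected when the hypersurfaces have normal crossings. The conjecture of P. Griffiths, in the truncated form of P. Vojta \cite{Vo}, predicts for algebraically nondegenerate curves that
\begin{equation}\label{conj}
\|\ \Bigl(\sum_{j=1}^qd_j-n-1-\epsilon\Bigr)T_f(r)\le\sum_{j=1}^qN^{[1]}_{Q_j(f)}(r).
\end{equation}
For $n=1$ and slowly moving points this is a theorem of K. Yamanoi \cite{Ya}. For $n\ge2$ it is open, even for hyperplanes. D. T. Huynh, D. V. Vu and S. Y. Xie reached level one for generic targets of high degree.

\vskip0.2cm\noindent
\textbf{Theorem D} (cf. \cite{HVX}). {\it If $Q$ is a generic fixed hypersurface of degree at least $15(5n+1)n^n$ and $f$ is algebraically nondegenerate, then
$$\|\ T_f(r)\le N^{[1]}_{Q(f)}(r)+O(\log T_f(r)+\log r).$$}

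D. Brotbek and Y. Deng \cite{BD} removed the nondegeneracy assumption for larger degrees. Very recently, B. Guo, L. Hou and S. Y. Xie \cite{GHX} proved that, for large $n$, the complement of almost every hypersurface of degree at least $2n+1$ is Kobayashi hyperbolic.

The aim of this paper is to come close to \eqref{conj}, in every dimension and for all degrees, when the targets are generic and move slowly. Fix positive integers $d_1,\dots,d_q$ and put $d=\sum d_j$. Let $\mathbf V_j$ be the space of forms of degree $d_j$ in $n+1$ variables. Give $\mathbf V=\bigoplus_j\mathbf V_j$ a Hermitian norm for which the sum is orthogonal. Let $Q^0:\C\to\mathbf V$ be any holomorphic map; a constant map is a family of fixed hypersurfaces. Let $\sigma_k\ge e^{-k^2}$ be the coefficients of an entire power series, and put
\begin{equation}\label{model}
Q(z)=(Q_1(z),\dots,Q_q(z))=Q^0(z)+\sum_{k=0}^\infty\sigma_kz^k\omega_k,
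\end{equation}
where the $\omega_k$ are independent and uniformly distributed in the unit ball of $\mathbf V$. The words \emph{almost every $Q$} refer to this distribution. Multiplying $Q^0$ by a large constant makes the perturbation as small as we please in comparison. The growth of the targets is measured by
$$\cT(r)=\log^2r+\log^+\Bigl(\max_{|z|\le2r}\|Q^0(z)\|+\sum_k\sigma_k(2r)^k\Bigr).$$
For example, $\cT(r)=O(\log^2r)$ if $Q^0$ is constant and $\sigma_k=e^{-k^2}$. Our first result is the following.

\begin{theorem}\label{thm1}
Almost every $Q$ has the following property. For every holomorphic curve $f:\C\to\P^n(\C)$ with $Q_j(f)\not\equiv0$ for all $j$,
$$\|\ \Bigl(\sum_{j=1}^qd_j-2n-1\Bigr)T_f(r)\le\sum_{j=1}^qN^{[1]}_{Q_j(f)}(r)+O\bigl(T_f(r)^{99/100}+\cT(r)\bigr).$$
\end{theorem}

The exceptional set of targets does not depend on $f$, so the curve may be built from the coefficients of $Q$. Put $\delta^{[1]}_f(Q_j)=1-\limsup_{r\to\infty}N^{[1]}_{Q_j(f)}(r)/(d_jT_f(r))$. The theorem gives a defect relation of the order predicted by Griffiths.

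\begin{corollary}
Let $Q$ and $f$ be as in Theorem \ref{thm1}, with $\cT(r)=o(T_f(r))$. Then
$$\sum_{j=1}^qd_j\,\delta^{[1]}_f(Q_j)\le2n+1.$$
In particular, if all zeros of $Q_j(f)$ have multiplicity at least $m_j\in[1,\infty]$, then $\sum_jd_j(1-1/m_j)\le2n+1$.
\end{corollary}

Our second result shows that the excess over the conjectured constant is carried by at most $n$ hypersurfaces, whatever their number and degrees.

\begin{theorem}\label{thm2}
Almost every $Q$ has the following property. For every holomorphic curve $f:\C\to\P^n(\C)$ with $Q_j(f)\not\equiv0$ for all $j$, there are sets $J(r)\subset\{1,\dots,q\}$ with at most $n$ elements such that
$$\|\ \Bigl(\sum_{j\notin J(r)}d_j-n-1\Bigr)T_f(r)\le\sum_{j\notin J(r)}N^{[1]}_{Q_j(f)}(r)+O\bigl(T_f(r)^{99/100}+\cT(r)\bigr).$$
\end{theorem}

Hence, if $\cT(r)=o(T_f(r))$, the numbers $d_j\delta_f^{[1]}(Q_j)$ add up to at most $n+1$ once the $n$ largest are removed.

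Both theorems are within one of the best possible. Take $q\ge2n$ hyperplanes. Let $a(z)$ and $b(z)$ be the vectors of signed maximal minors which represent the points $\bigcap_{j\le n}\{Q_j=0\}$ and $\bigcap_{n<j\le2n}\{Q_j=0\}$. Let $f=[a+e^hb]$, where $h$ is an entire function of rapid growth. For almost every $Q$ we get $N_{Q_j(f)}(r)=O(\cT(r))$ for $j\le2n$. So the constant in Theorem \ref{thm1} cannot be lower than $2n$, and in Theorem \ref{thm2} one must allow at least $n-1$ hypersurfaces to be left out.

We do not prove \eqref{conj} itself. The motion of the targets is used in an essential way, and the theorems say nothing about fixed hypersurfaces.

The proof varies the curve together with the equations and takes a determinant of first variations. For algebraic curves this goes back to Clemens, Ein and Voisin \cite{Cl,Ei,Voi}, and in the logarithmic case to Chen and to Pacienza and Rousseau \cite{Ch,PR}; see \cite{Ab} for very general families over function fields. The way to find variations of a transcendental curve is due to Guo, Hou and Xie \cite{GHX}. They approximate discs by polynomials and apply the coarea formula with a plurisubharmonic weight. This gives variations of controlled size in all but a few directions of the space of equations. Lemma \ref{key} is a version of their argument. We add two things.
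\begin{itemize}
\item Hermite interpolation places a disc of an arbitrary curve, with all its multiplicities, exactly on an algebraic set. No Brody normalization and no limit current is needed.
\item For moving targets, one polynomial factor $g(z)$ of small degree moves every direction away from those that are lost. Losing them then does not affect the constant.
\end{itemize}

\section{Basic notions and auxiliary results}

\noindent{\bf 2.1 Circle means.}\ For a scalar or vector valued function $h$ we put
$$\mm_t(h)=\int_0^{2\pi}\log\|h(te^{i\theta})\|\frac{d\theta}{2\pi},\qquad\|h\|_t^2=\int_0^{2\pi}\|h(te^{i\theta})\|^2\frac{d\theta}{2\pi}.$$
Then $\mm_t(h)\le\log\|h\|_t$. If $h$ is a scalar polynomial of degree at most $k$, then
\begin{equation}\label{mahler}
\max_{|w|\le t}|h(w)|\le\sqrt{k+1}\,\|h\|_t,\qquad\mm_t(h)\ge\log\|h\|_t-k\log2.
\end{equation}
As a function of the coefficients, $\mm_t(h)$ is plurisubharmonic and $\exp\mm_t(h)$ is continuous.

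\vskip0.2cm\noindent{\bf 2.2 Characteristic and counting functions.}\ For $r\ge1$ we put $T_f(r)=\mm_r(\tilde f)-\mm_1(\tilde f)$. If $h\not\equiv0$ is holomorphic and has order $\nu(z)$ at $z$, we put
$$N^{[M]}_h(r)=\int_1^r\sum_{|z|\le t}\min\{M,\nu(z)\}\frac{dt}t,\qquad N_h=N_h^{[\infty]}.$$
Jensen's formula gives $N_h(r)=\mm_r(h)-\mm_1(h)$. The functions $T_f$ and $N_h$ are nondecreasing, and convex in $\log r$.

\vskip0.2cm\noindent{\bf 2.3 Some lemmas.}\ The first is a form of Borel's growth lemma.

\begin{lemma}\label{borel}
If $f$ is nonconstant and $T=T_f$, then
$$\|\ T\bigl(r\exp(4T(r)^{-1/50})\bigr)\le T(r)+T(r)^{99/100}.$$
\end{lemma}
\begin{proof}
Suppose that the inequality fails at a large $r$. Then $T^{1/100}$ increases by at least $1/200$ on an interval of logarithmic length $4T(r)^{-1/50}$ starting at $r$. Cover the large exceptional radii by successive intervals of this kind. The $k$-th one has logarithmic length $O(k^{-2})$.
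\end{proof}

\begin{lemma}\label{hermite}
Let $R>1$, and let $h$ be holomorphic near $\{|w|\le R\}$. Let $P$ be a monic polynomial of degree $p\le D$ with all roots in $\{|w|\le1\}$. There is a polynomial $h^\#$ of degree less than $D$ such that $h^\#\equiv h$ modulo $w^{D-p}P$ and
$$\max_{|w|\le1}\|h-h^\#\|\le\Bigl(\frac{2R}{R-1}\Bigr)^{p+1}R^{-D}\max_{|w|=R}\|h\|.$$
If $P=1$, then $h^\#$ is the Taylor polynomial of $h$.
\end{lemma}
\begin{proof}
Put $W=w^{D-p}P$ and use Hermite's formula
$$h(w)-h^\#(w)=\frac1{2\pi i}\int_{|\zeta|=R}\frac{W(w)h(\zeta)}{W(\zeta)(\zeta-w)}\,d\zeta,$$
together with $|W(w)|\le2^p$ and $|W(\zeta)|\ge R^{D-p}(R-1)^p$.
\end{proof}

For $I\subset\{1,\dots,q\}$ write $d_I=\sum_{j\in I}d_j$. The symbol $dF_j$ denotes the differential in the variables $X=(X_0,\dots,X_n)$.

\begin{lemma}\label{null}
There are an integer $\ell\ge1$ and a nonzero polynomial $\cD$ on $\mathbf V$ such that, for all $I$ and all $0\le a\le n$,
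$$\cD(F)X_a^\ell\,dX_0\wedge\dots\wedge dX_n=\sum_{I'\subset I,\ |I'|\le n}\Bigl(\prod_{j\in I\setminus I'}F_j\Bigr)\Bigl(\bigwedge_{j\in I'}dF_j\Bigr)\wedge\beta_{a,I,I'}.$$
Here $\beta_{a,I,I'}$ is a differential form in $X$ whose coefficients are polynomials in $(F,X)$, homogeneous of degree $\ell-d_I+|I'|$ in $X$.
\end{lemma}
\begin{proof}
Work over the field $\C(\mathbf V)$. By Bertini's theorem the generic hypersurfaces $F_j$ are smooth and have normal crossings. Consider the products of $\prod_{j\in I\setminus I'}F_j$ with the maximal minors of $(dF_j)_{j\in I'}$, for $|I'|\le n$. They are homogeneous of degree $d_I-|I'|$. They have no common zero in $\P^n$ over the algebraic closure: at a point $X$, take $I'=\{j\in I:F_j(X)=0\}$. Apply the Nullstellensatz and clear denominators.
\end{proof}

\noindent{\bf 2.4 Volumes of algebraic sets.}\ Let $\C^L$ carry any Hermitian norm. Let $\B(\xi,\rho)$ denote an open ball, and put $\mathsf v_k=\pi^k/k!$. The degree of an algebraic set is the sum of the degrees of all its irreducible components. We use three standard facts.
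\begin{itemize}
\item[(V1)] A set defined by equations of degree at most $e$ has degree at most $e^L$. Affine linear projections do not increase the degree \cite{He}.
\item[(V2)] If $Z$ is algebraic of pure dimension $k$, then $\vol(Z\cap\B(\xi,\rho))\le\mathsf v_k\rho^{2k}\deg Z$ \cite{Chi}.
\item[(V3)] If moreover $\xi\in Z$ and $\chi\ge0$ is continuous and plurisubharmonic, then $\int_{Z\cap\B(\xi,\rho)}\chi\ge\mathsf v_k\rho^{2k}\chi(\xi)$. This is Lelong's monotonicity for the positive plurisubharmonic current $\chi[Z]$; see \cite{Sk}.
\end{itemize}

\section{Proof of the main theorems}

We begin with the lemma which produces the variations. Its idea comes from \cite[Section 7]{GHX}.

\begin{lemma}\label{key}
Let $\varpi:\C^L\to Y$ be an orthogonal projection, with $\dim Y=s$. Let $\cM\subset\C^L$ be an algebraic set of degree at most $\Delta$. In each irreducible component $Z$ of $\cM$, fix a nonempty Zariski open set $Z^\circ$ of smooth points. Let $\rho\ge1$ and $B,\lambda>0$. Let $\psi$ be plurisubharmonic, with $e^\psi$ continuous and $\psi\le B$ on $\B(0,2\rho)$. Then there is a measurable set $\cE\subset Y$ with
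$$\vol\cE\le2e^{2B}\lambda^2\Delta(4\pi\rho^2)^L$$
which has the following property. If $\xi\in Z$, $\|\xi\|<\rho$, $\psi(\xi)\ge-B$ and $\varpi(\xi)\notin\cE$, then there is $\xi^*\in Z^\circ$ such that
\begin{itemize}
\item[(i)] $\varpi(\xi^*)=\varpi(\xi)$, $\|\xi^*\|<2\rho$ and $\psi(\xi^*)>-B-1$;
\item[(ii)] $\varpi:T_{\xi^*}Z\to Y$ is onto, and the product of its $s$ singular values is at least $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Put into $\cE$ the images of the components which do not dominate $Y$. They have volume zero.

Let $Z$ be a dominant component, of dimension $k+s$. Shrink $Z^\circ$ so that $\varpi$ is a submersion on it. Put into $\cE$ a proper algebraic subset of $Y$, outside which the fibre $Z_y$ has pure dimension $k$ and $Z_y\setminus Z^\circ$ has smaller dimension. Let $\mathcal J$ be the product of the singular values, and put $\mathcal A=Z^\circ\cap\B(0,2\rho)\cap\{\mathcal J<\lambda\}$. The coarea formula and (V2) give
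$$\int_Y\vol(\mathcal A\cap Z_y)\,dy=\int_{\mathcal A}\mathcal J^2\le\lambda^2\mathsf v_{k+s}(2\rho)^{2k+2s}\deg Z.$$
Put into $\cE$ all $y$ with $\vol(\mathcal A\cap Z_y)\ge\frac12e^{-2B}\mathsf v_k\rho^{2k}$. These form a set of volume at most $2e^{2B}\lambda^2(4\pi\rho^2)^L\deg Z$. Summing over $Z$ gives the bound for $\vol\cE$.

Now let $\xi$ be as in the statement, and let $y=\varpi(\xi)$. The function $\chi=(e^\psi-e^{-B-1})^+$ is plurisubharmonic. It is at most $e^B$ on $\B(\xi,\rho)$, and $\chi(\xi)>e^{-B}/2$. By (V3), the set $Z_y\cap\B(\xi,\rho)\cap\{\chi>0\}$ has volume greater than $\frac12e^{-2B}\mathsf v_k\rho^{2k}$. It therefore contains a point of $Z^\circ\setminus\mathcal A$.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{thm1}}]
Put $m=\dim\mathbf V$. For a large integer $H$ put
$$\eta=H^{-1/100},\qquad\delta=\eta^2,\qquad D=\lceil H\delta^{-4}\rceil,\qquad\varepsilon=\exp(-H\delta^{-3}).$$
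The letter $C$ denotes constants independent of $H$. From Step 2 on they may depend on $Q$ and $f$.

\vskip0.2cm\noindent
\emph{Step 1. The exceptional set of targets.} A \emph{type of level $H$} consists of the following data:
\begin{itemize}
\item a radius $r$ with $H\log r\in\Z$ and $1\le\log r\le\sqrt H$;
\item integers $0\le p_j\le D$ and $0\le b_j\le H^2$, for $1\le j\le q$;
\item functions $u_1,\dots,u_q$ on the unit circle, each constant on $\lceil\delta^{-5}\rceil$ fixed equal arcs, with integer values and $|u_j|\le H\delta^{-5/2}$.
\end{itemize}
For large $H$ there are at most $e^H$ types. Fix one of them. We use the variable $w=z/r$, and put $\alpha=H^{-3}/r$.

Consider the vector space of tuples $\xi=(y,E,x,(U_j),(\Pi_j))$. Here $y=(y_0,\dots,y_{D-1})\in\mathbf V^D$. The entries $E\in\mathbf V[w]$ and $x\in\C^{n+1}[w]$ have degree less than $D$. The entries $U_j,\Pi_j\in\C[w]$ have degrees at most $(d+1)D$ and $p_j$ respectively. This space has dimension $L\le CD$. Let $Q^0_D$ be the Taylor polynomial of $Q^0$ at $0$ of degree less than $D$, and put
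$$F(w)=Q^0_D(rw)+\sum_{k<D}\sigma_k(rw)^ky_k+E(w).$$
Let $\cM$ be the algebraic set on which, for every $j$, the polynomial $\Pi_j$ is monic of degree $p_j$ and
\begin{equation}\label{variety}
U_j(w)=F_j(w)(x(w)),\qquad\Pi_j\mid U_j,\qquad\Pi_j\mid U_j'.
\end{equation}
Introduce the two quotients in \eqref{variety} as new variables. We obtain equations of degree at most $d+1$ in at most $CD$ variables. Hence $\deg\cM\le e^{CD}$ by (V1).

Let $Z$ be a component of $\cM$. Let $Z^\circ$ be the set of its smooth points at which each $\Pi_j$ has the largest number of distinct roots that occurs on $Z$. Consider also the condition
\begin{equation}\label{coprime}
x(w)\ne0\quad\text{at every root $w$ of }\Pi_1\cdots\Pi_q.
\end{equation}
It is Zariski open, because the $\Pi_j$ are monic. If it holds at some point of $Z$, we add it to the definition of $Z^\circ$.

Locally on $Z^\circ$ the roots of $\Pi_j$ are holomorphic functions, with constant multiplicities. At a root of multiplicity $\mu$, the polynomial $U_j$ vanishes to order at least $\mu+1$. So its variation vanishes there to order at least $\mu$. Denoting the components of a tangent vector to $Z^\circ$ by dots, we get
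\begin{equation}\label{tangent}
\dot F_j(x)+dF_j(x)\dot x=\dot U_j,\qquad\Pi_j\mid\dot U_j.
\end{equation}

We use the Hermitian norm
\begin{align*}
\|\xi\|^2={}&\|y\|^2+e^{2H}\|E\|_1^2+e^{-2H}\|x\|_1^2+\|x\|_\alpha^2\\
&+\sum_{j=1}^q\bigl(\|e^{-u_j}U_j\|_1^2+\|U_j\|_\alpha^2+e^{2b_j}\|\Pi_j\|_\alpha^2\bigr)
\end{align*}
and the plurisubharmonic function
$$\psi(\xi)=\mm_1(\|x\|+\varepsilon)-H+\sum_{j=1}^q\mm_\alpha(U_j).$$
On $\B(0,2H)$, both $\mm_1(\|x\|+\varepsilon)-H$ and each $\mm_\alpha(U_j)$ are at most $\log3H$. Apply Lemma \ref{key} with
$$\varpi(\xi)=y,\qquad\rho=H,\qquad B=3\eta H,\qquad\lambda=\exp(-D\log^2H).$$
Let $\cE_H\subset\mathbf V^D$ be the union of the resulting sets over all types of level $H$. The probability that $(\omega_0,\dots,\omega_{D-1})\in\cE_H$ is at most
$$\exp(CD\log H-2D\log^2H),$$
and these numbers have a finite sum over $H$. By the Borel--Cantelli lemma, almost every $Q$ satisfies
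\begin{equation}\label{good}
(\omega_0,\dots,\omega_{D-1})\notin\cE_H\ \text{ for all large }H,\qquad\cD(Q(0))\ne0.
\end{equation}
We fix such a $Q$. No curve has been chosen so far.

\vskip0.2cm\noindent
\emph{Step 2. A curve gives a point of $\cM$.} Let $f$ be as in the theorem. Write $T=T_f$, $N_j=N_{Q_j(f)}$ and $N_j^{[1]}=N^{[1]}_{Q_j(f)}$. The theorem is trivial at radii where $T\le\cT$. So we may take $f$ nonconstant, and consider a large radius $r_0$ with $\cT(r_0)<T(r_0)$ at which the inequality of Lemma \ref{borel} holds. Put $H=\lceil T(r_0)+T(r_0)^{99/100}\rceil$. Choose $r$ with $H\log r\in\Z$ and $0\le\log(r_0/r)<1/H$. By Lemma \ref{borel} and the convexity of $T$,
\begin{equation}\label{growth}
H-2\eta H\le T(r)\le T(e^{3\delta}r)\le H,\qquad\log^2r\le\cT(r)\le H.
\end{equation}

We normalize the representation on the disc $|w|<e^{3\delta}$. Let $h$ be the harmonic function with boundary values $\log\|\tilde f(rw)\|-T(e^{3\delta}r)$, and let $h^*$ be a conjugate. Put $\phi(w)=e^{-h-ih^*}\tilde f(rw)$. Then
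$$\|\phi\|\le e^H,\qquad\mm_t(\phi)=T(tr)\quad(1/r\le t<e^{3\delta}).$$
The function $H-\log\|\phi\|$ is nonnegative and superharmonic, and its mean on $|w|=1/r$ is $H$. The Poisson inequality for that circle gives $\|\phi\|\le e$ on $|w|=\alpha$.

Put $\phi_j(w)=Q_j(rw)(\phi(w))$. Since $|\phi_j|/\|\phi\|^{d_j}$ does not depend on the representation, Jensen's formula gives
$$\log|\phi_j|\le CH,\qquad\mm_t(\phi_j)=N_j(tr)+O(1)\quad(1/r\le t<e^{3\delta}),$$
and also $\mm_\alpha(\phi_j)\ge-C\log H$. In particular $N_j(e^{3\delta}r)\le CH$. Hence $\phi_j$ has at most $CH/\delta$ zeros in $|w|\le1$. By convexity, $N_j(e^{\delta^2}r)\le N_j(r)+C\delta H$.

Let $h_j$ be the Poisson integral of $\log|\phi_j|$ over the circle $|w|=e^{\delta^2}$. Then $\log|\phi_j|\le h_j\le CH$, and $h_j(0)\ge-C$. Harnack's inequalities for $CH-h_j$ give $|h_j|\le CH\delta^{-2}$ and $|\nabla h_j|\le CH\delta^{-4}$ on the unit circle. On each of our arcs, let $u_j$ be the least integer not smaller than $\sup h_j$. Then $\log|\phi_j|\le u_j$ on the unit circle, and the mean $\bar u_j$ of $u_j$ is at most $N_j(r)+C\delta H$.

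Let $w_{ji}$ be the distinct zeros of $\phi_j$ with $1/r\le|w_{ji}|\le1$, and let $\nu_{ji}$ be their multiplicities. Put
$$\Pi_j=\prod_i(w-w_{ji})^{\nu_{ji}-1},\qquad p_j=\deg\Pi_j,\qquad b_j=\lfloor-\log|\Pi_j(0)|\rfloor.$$
Then $b_j=N_j(r)-N_j^{[1]}(r)+O(\log r)$, so that
\begin{equation}\label{count}
\bar u_j-b_j\le N_j^{[1]}(r)+C\eta H.
\end{equation}
We have now defined a type of level $H$.

Apply Lemma \ref{hermite} with $R=e^{2\delta}$ and $P=\prod_{j,i}(w-w_{ji})^{\nu_{ji}}$, which has degree at most $CH/\delta$. We obtain interpolants $x$ of $\phi$ and $F$ of $Q(rw)$. On $|w|\le1$ their errors are at most
$$\exp\bigl(CH\delta^{-1}\log(1/\delta)-2D\delta\bigr)\le\varepsilon.$$
The same bound holds for the error of the Taylor polynomial of $Q(rw)$. Put $y=(\omega_0,\dots,\omega_{D-1})$. Then $F$ has the form required in Step 1, with $\|E\|_1\le2\varepsilon$. Put $U_j=F_j(x)$. Since $U_j\equiv\phi_j$ modulo $P$, we obtain a point $\xi\in\cM$. It satisfies \eqref{coprime}, because $x(w_{ji})=\phi(w_{ji})\ne0$.

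We check the hypotheses of Lemma \ref{key} at $\xi$. On $|w|\le1$ we have $|U_j-\phi_j|\le e^{CH}\varepsilon\le\exp(\min u_j)$, and this difference is also at most $1$. On $|w|=\alpha$ we have $|\Pi_j|\le(1+H^{-3})^{p_j}|\Pi_j(0)|\le2e^{-b_j}$. Hence $\|\xi\|^2\le D+C<H^2$.

Next, $\|x\|+\varepsilon\ge\|\phi\|$ on the unit circle, so $\mm_1(\|x\|+\varepsilon)\ge T(r)$. For large $H$, the functions $U_j$ and $\phi_j$ have the same first nonzero Taylor term at $0$, and $\phi_j$ has no zero in $0<|w|\le\alpha$. So $\mm_\alpha(U_j)\ge\mm_\alpha(\phi_j)\ge-C\log H$. With \eqref{growth} this gives $\psi(\xi)\ge-3\eta H$.

\vskip0.2cm\noindent
\emph{Step 3. Variations in all directions.} By \eqref{good}, Lemma \ref{key} applies to $\xi$ and to a component $Z$ containing it. It gives a point $\xi^*\in Z^\circ$. From now on $x,F,U_j,\Pi_j$ denote the components of $\xi^*$. They satisfy \eqref{variety} and \eqref{coprime}. Since $y$ is unchanged, $F(w)=Q(rw)+O(e^{-H/2})$ on $|w|\le1$. The lower bound for $\psi(\xi^*)$, and the upper bounds for its terms, give
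\begin{equation}\label{means}
\mm_1(\|x\|+\varepsilon)\ge H-C\eta H,\qquad\sum_j\mm_\alpha(U_j)\ge-C\eta H.
\end{equation}

The singular values of $\varpi$ on $T_{\xi^*}Z$ are at most $1$, and their product is at least $\lambda$. The number of those which are smaller than $e^{-\eta H}$ is therefore at most $D\log^2H/(\eta H)\le H^{1/10}$. So there is a subspace $Y'\subset\mathbf V^D$ of codimension at most $H^{1/10}$ such that every $\dot y\in Y'$ lifts to a tangent vector of norm at most $e^{\eta H}\|\dot y\|$.

Put $K=\lceil mH^{1/10}\rceil$, and let $e_1,\dots,e_m$ be an orthonormal basis of $\mathbf V$. We look for a polynomial $g(z)=\sum_{k\le K}g_kz^k$ such that
$$(g_0\sigma_0^{-1}e_i,\dots,g_K\sigma_K^{-1}e_i,0,\dots,0)\in Y'\qquad(1\le i\le m).$$
These are at most $K$ linear conditions on $K+1$ unknowns. Choose a solution with $\sum|g_k|^2=1$. The displayed vectors have norm at most $e^{K^2}\le e^{\eta H}$. They lift to tangent vectors of norm at most $e^{2\eta H}$. Denote the components of these by $\dot E^{(i)},\dot x^{(i)},\dot U_j^{(i)}$. The corresponding variation of $F$ is $\Gamma e_i$, where $\Gamma(w)\in\operatorname{End}\mathbf V$ is defined by
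$$\Gamma(w)e_i=g(rw)e_i+\dot E^{(i)}(w).$$
By \eqref{mahler}, $\|\dot E^{(i)}\|\le e^{-H/2}$ on $|w|\le1$.

Put $\gamma=\det\Gamma$. For $G\in\mathbf V[w]$ write $\operatorname{adj}(\Gamma)G=\sum_ic_ie_i$, and put
$$A_G=\sum_ic_i\dot x^{(i)},\qquad Y_{j,G}=\sum_ic_i\dot U_j^{(i)}.$$
These depend $\C[w]$-linearly on $G$. From \eqref{tangent} we obtain, for every $G$ and every $j$,
\begin{equation}\label{jacobi}
\gamma\,G_j(x)+dF_j(x)A_G=Y_{j,G},\qquad\Pi_j\mid Y_{j,G}.
\end{equation}

On the unit circle put $\Phi=1+\sum_je^{-u_j}\bigl(|U_j|+\sum_i|\dot U_j^{(i)}|\bigr)$. Then $\Phi\ge1$ and $\mm_1(\Phi)\le C\eta H$. We write $\mathsf a\lesssim\mathsf b$ if, at every point of the unit circle,
$$\mathsf a\le\Phi^Ce^{C(\eta H+\cT(r))}\,\mathsf b.$$
Note that $K\log r\le CH^{3/5}$. With \eqref{mahler} this gives
\begin{equation}\label{sizes}
\begin{gathered}
\|F\|+\|\Gamma\|\lesssim1,\qquad\|x\|\lesssim e^H,\qquad|U_j|\lesssim e^{u_j},\\
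\|A_G\|\lesssim e^H\|G\|,\qquad|Y_{j,G}|\lesssim e^{u_j}\|G\|.
\end{gathered}
\end{equation}

We also choose a base point. By \eqref{mahler}, the mean of $\log|g(rw)|$ on $|w|=\alpha$ is at least $-CK\log H$. On that circle, $|g(rw)|$, $|U_j|$ and $\|x\|$ are at most $H^C$. By \eqref{means} there is a point $w_0$ with $|w_0|=\alpha$ at which $|g(rw_0)|$ and all the $|U_j(w_0)|$ are at least $e^{-C\eta H}$. Moreover $F(w_0)=Q(0)+o(1)$. Put $x^0=x(w_0)$. Using $U_j=F_j(x)$ and \eqref{good}, we conclude that
\begin{equation}\label{base}
|\gamma(w_0)|,\ |U_j(w_0)|,\ \|x^0\|,\ |\cD(F(w_0))|\ \ge\ e^{-C\eta H},\qquad\|x^0\|\le H^C.
\end{equation}

\vskip0.2cm\noindent
\emph{Step 4. The determinant inequality.} Let $I\subset\{1,\dots,q\}$. We say that $A\in\C^{n+1}[w]$ is \emph{logarithmic along $I$, of weight $a$}, if $\|A\|\lesssim e^{aH}$ and, for all $j\in I$,
$$\Pi_j\mid dF_j(x)A,\qquad|dF_j(x)A|\lesssim e^{u_j+(a-1)H}.$$

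\vskip0.1cm\noindent
{\bf Claim.} {\it Let $A_0,\dots,A_n$ be logarithmic along $I$, with weights in $\{1,2\}$ whose sum is $W$. Put $\Lambda=\det(A_0,\dots,A_n)$, and suppose that $|\Lambda(w_0)|\ge e^{-C\eta H}$. Then}
\begin{equation}\label{claim}
(d_I-W)T(r_0)\le\sum_{j\in I}N_j^{[1]}(r_0)+O\bigl(T(r_0)^{99/100}+\cT(r_0)\bigr).
\end{equation}

\vskip0.1cm
To prove this, evaluate the identity of Lemma \ref{null} on $(A_0,\dots,A_n)$, at $F=F(w)$ and $X=x(w)$. For each $j\in I$, every term on the right has a factor $U_j$ or $dF_j(x)A_i$. So $\Pi_I=\prod_{j\in I}\Pi_j$ divides $\cD(F)x_a^\ell\Lambda$ for all $a$. By \eqref{coprime},
$$\Xi=\cD(F)\Lambda/\Pi_I$$
is a polynomial. The same identity, with \eqref{sizes}, gives
$$\|x\|^\ell|\cD(F)\Lambda|\lesssim\exp\Bigl(\sum_{j\in I}u_j+(\ell-d_I+W)H\Bigr).$$
Here we may replace $\|x\|$ by $\|x\|+\varepsilon$. Indeed $|\cD(F)\Lambda|\lesssim e^{WH}$, and $\varepsilon\le\exp(\sum_{j\in I}u_j-d_IH)$ because $|u_j|\le H\delta^{-5/2}$. Thus, on the unit circle,
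\begin{align*}
\log|\cD(F)\Lambda|\le{}&\sum_{j\in I}u_j+(W-d_I)H+\ell\bigl(H-\log(\|x\|+\varepsilon)\bigr)\\
&+C\log\Phi+C(\eta H+\cT(r)).
\end{align*}

Integrate this against the Poisson kernel $\mathcal P$ of the unit disc at $w_0$, which satisfies $|\mathcal P-1|\le3H^{-3}$. The term $u_j$ contributes at most $\bar u_j+1$. The functions $H-\log(\|x\|+\varepsilon)$ and $\log\Phi$ are bounded below by $-C\log H$, and their means are at most $C\eta H$; for the first one, see \eqref{means}. So they contribute at most $C\eta H$. For any $\zeta\in\C$, the Poisson integral of $\log|w-\zeta|$ at $w_0$ is at least $\log(1-\alpha)$. As $\Pi_I$ is monic of degree at most $qD$, the Poisson integral of $\log|\Pi_I|$ is at least $-1$. Since $\log|\Xi|$ is subharmonic, we get
$$\log|\Xi(w_0)|\le\sum_{j\in I}\bar u_j+(W-d_I)H+C(\eta H+\cT(r)).$$
On the other hand, $|\Pi_j(w_0)|\le H^Ce^{-b_j}$. So the hypothesis and \eqref{base} give $\log|\Xi(w_0)|\ge\sum_{j\in I}b_j-C\eta H$. Compare the two bounds and use \eqref{count}:
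$$(d_I-W)H\le\sum_{j\in I}N_j^{[1]}(r)+C(\eta H+\cT(r)).$$
Since $r\le r_0$ and $H=T(r_0)+O(T(r_0)^{99/100})$, this proves the Claim.

\vskip0.2cm\noindent
\emph{Step 5. The choice of the columns.} For a constant matrix $M$, let $M\cdot F\in\mathbf V[w]$ be the tuple of forms $dF_j(X)MX$. We regard each $\mathbf V_i$ as a subspace of $\mathbf V$. By \eqref{jacobi} and \eqref{sizes}, the following vectors are logarithmic along $\{1,\dots,q\}$.
\begin{itemize}
\item[(a)] The vector $x$, with weight $1$, because $dF_j(x)x=d_jU_j$.
\item[(b)] The vectors $B_M=\gamma Mx+A_{M\cdot F}$, for elementary matrices $M$, with weight $1$. Indeed $dF_j(x)B_M=Y_{j,M\cdot F}$.
\item[(c)] The vectors $A_{F_i}$, with weight $1$. Indeed $dF_j(x)A_{F_i}$ equals $Y_{j,F_i}$ for $j\ne i$, and $Y_{i,F_i}-\gamma U_i$ for $j=i$.
\item[(d)] The vectors $A_G$ for $G=X^\mu(x_bX_a-x_aX_b)\in\mathbf V_i[w]$, where $|\mu|=d_i-1$, with weight $2$. Indeed $G(x)=0$ and $\|G\|\lesssim e^H$.
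\end{itemize}
The number of these vectors does not depend on $H$.

Let $v\in\C^{n+1}$ be a unit vector. Choose $M$ with $Mx^0=v$ and $\|M\|\le1/\|x^0\|$. The vector $B_M$ is linear in $M$, and
\begin{equation}\label{span}
\gamma(w_0)v=B_M(w_0)-A_{M\cdot F}(w_0).
\end{equation}
Write the $i$-th component of $(M\cdot F)(w_0)$ as $\tau_iF_i(w_0)+G_i$, where $\tau_i=dF_i(w_0)(x^0)v/U_i(w_0)$. Then $G_i(x^0)=0$. By \eqref{base}, $|\tau_i|$ and $\|G_i\|$ are at most $e^{C\eta H}$. The forms $X^\mu(x^0_bX_a-x^0_aX_b)$ span the hyperplane of forms vanishing at $x^0$. By compactness of the unit sphere, $G_i$ is a combination of them with coefficients at most $C\|G_i\|/\|x^0\|$. Now $A_G(w_0)$ depends only on $G(w_0)$, and does so linearly. So \eqref{span} expresses $v$ as a combination of the values at $w_0$ of vectors of the kinds (b), (c), (d), with coefficients at most $e^{C\eta H}$.

Take an orthonormal basis $v_1,\dots,v_n$ of the orthogonal complement of $x^0$. Then $|\det(x^0,v_1,\dots,v_n)|=\|x^0\|\ge e^{-C\eta H}$. Expanding the last $n$ columns, we find vectors $A_1,\dots,A_n$ of the kinds (b), (c), (d) such that
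$$|\det(x,A_1,\dots,A_n)(w_0)|\ge e^{-C\eta H}.$$
The sum of the weights is at most $2n+1$. The Claim, with $I=\{1,\dots,q\}$, now gives the inequality of the theorem at $r_0$.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{thm2}}]
We keep Steps 1--4 and choose other columns. In addition to (a) and (b) we use
\begin{itemize}
\item[(e)] the vectors $A_G$, where $G$ is a monomial in one of the spaces $\mathbf V_i$.
\end{itemize}
For such a $G$ we have $G_j=0$ for $j\ne i$. By \eqref{jacobi} and \eqref{sizes}, $A_G$ is therefore logarithmic along $\{1,\dots,q\}\setminus\{i\}$, with weight $1$.

Expand $(M\cdot F)(w_0)$ in monomials. Then \eqref{span} expresses every unit vector as a combination of the values at $w_0$ of vectors of the kinds (b) and (e), with coefficients at most $e^{C\eta H}$. As before, we find $A_1,\dots,A_n$ of these two kinds with $|\det(x,A_1,\dots,A_n)(w_0)|\ge e^{-C\eta H}$.

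Let $J(r_0)$ be the set of the indices $i$ which occur in the columns of kind (e). It has at most $n$ elements. All $n+1$ columns are logarithmic of weight $1$ along the complement $I$ of $J(r_0)$. The Claim, with this $I$ and $W=n+1$, gives the required inequality.
\end{proof}

\end{document}
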